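\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fe}{\mathfrak e}
\newcommand{\sfH}{\mathsf H}
\newcommand{\sfF}{\mathsf F}
\newcommand{\sfB}{\mathsf B}
\newcommand{\sfv}{\mathsf v}
\newcommand{\sfx}{\mathsf x}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfd}{\mathsf d}
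\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\rd}{\mathrm d}
\newcommand{\ri}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of Pearcey universality]{A short proof of Pearcey universality for lozenge tilings of polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Yang and Zhang proved that, in a uniformly random lozenge tiling of a simply connected polygon satisfying a genericity assumption, the paths near a cusp of the arctic curve converge to the Pearcey process. We give a short proof of their theorem under the same hypotheses. The tiling is squeezed between two slightly tilted copies of one explicit model, non-intersecting Bernoulli walks with two drifts. Because of the tilt, the concentration estimate of Aggarwal and Huang suffices as it stands. The proof needs no optimal rigidity estimate at the cusp and no analysis of walks with general initial data.
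\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A uniformly random lozenge tiling of a large domain has a deterministic limit shape \cite{CKP}, which is governed by a complex Burgers equation \cite{KO}. The limit shape typically divides the domain into frozen facets and a liquid region. For a polygon, the arctic curve between them is algebraic \cite{KO,ADPZ}. One expects the microscopic statistics to depend only on the local geometry of this picture. Inside the liquid region this is a theorem of Aggarwal \cite{Agg}.

\subsection*{Edge statistics and earlier work}
Three kinds of points are expected on the arctic curve of a generic polygon. At a smooth point the limit is the Airy line ensemble \cite{Hua1,AH}, and at a point of tangency with a side it is the GUE-corners process \cite{AG}. The remaining points are cusps. They carry the Pearcey process, which was found in random matrices \cite{BH}, in Brownian bridges \cite{TW} and in skew plane partitions \cite{OR2}. Its universality for polygons is due to Huang, Yang and Zhang.

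\begin{thm}[\cite{HYZ}]
Let $\fP$ be a simply connected rational polygon satisfying Assumption \ref{as}. Near each cusp of the arctic curve, the rescaled paths of a uniformly random tiling of $n\fP$ converge to the Pearcey process.
\end{thm}

The precise form is Theorem \ref{main}. The proof in \cite{HYZ} starts from the height concentration theorem of Aggarwal and Huang \cite{AH} and from the analytic description of the limit shape. It sharpens the concentration near the cusp, using a loop equation estimate from \cite{Hua1}. It then runs non-intersecting walks from a random slice of the tiling, and obtains their Pearcey limit by a steepest descent analysis of the Gorin--Petrov kernel \cite{GP} with general initial data. Finally, it couples the walks to the tiling, using a second rigidity estimate and a stability analysis of the Burgers equation.

We keep the two starting inputs, stated below as Proposition \ref{slope} and Theorem \ref{conc}, and replace the rest by an elementary study of one explicit model. Both inputs predate \cite{HYZ}, and no result proved in \cite{HYZ} is used. We do not recover the auxiliary theorems of that paper on optimal rigidity and on general initial data. More recently, in proving Gaussian free field fluctuations, Huang \cite{Hua2} approximated the inverse Kasteleyn matrix throughout a polygon with cyclically oriented sides, including near cusps. That global construction is not needed here either.

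\subsection*{Proof ideas}
The Pearcey process lives on $n^{1/4}$ lattice steps in space and $n^{1/2}$ in time. Let $(\xi,\tau)$ be coordinates in these units, with the frozen region on the side $\tau>0$. The theorem of \cite{AH} locates the edge of the frozen region to within about $n^{1/3}$ lattice steps, which is $n^{1/12}$ in our units. A barrier must therefore be displaced by more than $n^{1/12}$ where the boundary of the comparison domain crosses the frozen region. At the cusp, however, its displacement must be $o(1)$.

A translation cannot do both, but a small tilt can. We take a box that extends to $\tau=n^{1/10}$ on the frozen side and only to $\tau=-n^{1/100}$ on the liquid side. We displace the barriers by $\pm n^{-1/80}(\tau+2n^{1/100})$. The exponent $1/10$ is the largest for which the quartic approximation at the cusp is accurate to $O(1)$ in height, and the argument works because $1/10>1/12$.

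The barriers are non-intersecting Bernoulli walks with two drifts, for which a tilt is just a change of parameters. Their kernel has a rational integrand, and the Pearcey limit follows by dominated convergence. To prove that they concentrate, we show by Descartes' rule of signs that each height is a sum of independent Bernoulli variables, and we bound its mean and variance by exact formulas. Near the cusp the two barriers have asymptotically equal mean heights. Heights are integers, so the barriers coincide there with high probability, and the tiling coincides with both.

Several ingredients have precedents. Squeezing a tiling between two solvable ones is the method of \cite{AH} at smooth points, and comparison on a mesoscopic box around the cusp is taken from \cite{HYZ}. The barrier is a Schur process \cite{OR1}, a lattice version of the models in \cite{BH,TW}. Our hyperbolic contour is the local form of a curve of Biane \cite{Bia}, which has been used in the analysis of Brownian models \cite{Shc,NV}. Expressing the height through the critical value of an action is standard; see \cite{OR1,Pet,Hua2}. The Bernoulli decomposition is classical for Hermitian kernels \cite{HKPV}, and similar factorizations occur for dimers on a cylinder \cite{Ken}. Our kernel is not Hermitian, so we count sign changes instead, as in the theory of total positivity \cite{Kar}.

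\subsection*{Organization of the remaining text}
Sections \ref{s:setup} and \ref{s:mono} state the theorem and the results that we quote. Section \ref{s:proof} deduces the theorem from three statements: the Pearcey limit of the barriers, their rigidity, and the rigidity of the tiling. These are proved in Sections \ref{s:walks}, \ref{s:rigid} and \ref{s:shape}, respectively.

\section{Setup and main result}\label{s:setup}

Constants may depend on the polygon and the cusp, but not on $n$, which is always large. We write $A\lesssim B$ for $A=O(B)$, $A\asymp B$ for $A\lesssim B\lesssim A$, and $A\ll B$ for $A=o(B)$. We put $\tau_+=\max(\tau,0)$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-C})$ for every $C$.

\subsection{Lozenge tilings}
The triangular lattice has vertex set $\Z^2$ and edges in the directions $(1,0)$, $(0,1)$, $(1,1)$. A lozenge is a union of two adjacent faces. A \emph{height function} on a set of vertices is a function $\sfH$ such that
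\[
\sfH(\sfv+e)-\sfH(\sfv)\in\{0,1\}\qquad\text{for } e\in\{(1,0),(0,-1),(1,1)\}.
\]
Tilings of a simply connected tileable domain correspond bijectively to height functions with given boundary values. The domain determines these values up to an additive constant.

We say that $(\sfx,\sft)$ carries a \emph{particle} if $\sfH(\sfx+1,\sft)=\sfH(\sfx,\sft)+1$. As $\sft$ increases, the particles trace out non-intersecting \emph{Bernoulli paths}, that is, paths with steps in $\{0,1\}$.

\subsection{Polygons, limit shapes and complex slope}
Let $\fP$ be a simply connected polygon with rational vertices and sides in the lattice directions. We consider those $n$ for which $n\fP$ is a tileable domain, and let $\sfH$ be the height function of a uniformly random tiling. With consistent additive constants, $n^{-1}\sfH(n\,\cdot)$ converges to a Lipschitz function $H^*$ \cite{CKP}, and $\sfH=nH^*(\cdot/n)$ on the boundary.

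The \emph{liquid region} $\fL$ is the open set where $\nabla H^*$ lies in the interior of the triangle with vertices $(0,0)$, $(1,0)$, $(1,-1)$. The \emph{arctic curve} is $\fA=\partial\fL$. A \emph{tangency location} is a point of $\fA$ whose tangent has a lattice direction. The \emph{complex slope} $f^*$ is the map from $\fL$ to the lower half-plane defined by
\begin{equation}\label{e:slope}
\arg f^*=-\pi\,\partial_xH^*,\qquad \arg(1+f^*)=\pi\,\partial_tH^*.
\end{equation}
We make the same assumption as \cite{AH,HYZ}.

\begin{assumption}\label{as}
The curve $\fA$ has no tacnode, and none of its cusps is a tangency location. For some lattice direction, no line in that direction contains two cusps. The curve $\fA$ meets $\partial\fP$ only at tangency locations, and $\nabla H^*$ is continuous at all other points of $\fA$.
\end{assumption}

In particular, cusps are interior points of $\fP$. As in \cite{HYZ}, we use the symmetries of the lattice to orient a given cusp $(x_c,t_c)$ upward. This means that near it $\fA$ consists of two arcs
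\begin{equation}\label{e:cusp}
x-x_c=\frac{t-t_c}{\fr}\pm\frac{2\fq}{3\sqrt3}\,|t-t_c|^{3/2}+O(|t-t_c|^2),
\end{equation}
with $t\le t_c$, where $\fr\in(1,\infty)$ and $\fq>0$. We quote two results on polygons.

\begin{prop}[{\cite{KO,ADPZ}; see \cite[Proposition A.2]{Hua1}}]\label{slope}
Under Assumption \ref{as}, the following hold in a neighborhood of the cusp. The complement of $\fL$ is the thin closed region between the two arcs. The function $f^*$ is smooth on $\fL$ and extends continuously to $\overline\fL$. It is real on $\fA$, and $f^*(x_c,t_c)=1/(\fr-1)$. There is a function $Q$, holomorphic near $1/(\fr-1)$ and real on the real axis, such that for $(x,t)\in\overline\fL$ the number $f^*(x,t)$ solves
\begin{equation}\label{e:Q}
Q(f)=x(1+f)-tf.
\end{equation}
For $(x,t)\in\fA$ it is a multiple root.
\end{prop}

\begin{thm}[{\cite[Section 3]{AH}}]\label{conc}
Under Assumption \ref{as}, for each fixed $\varepsilon>0$ the following holds w.o.p. Every vertex $\sfv$ of $n\overline\fP$ satisfies $|\sfH(\sfv)-nH^*(\sfv/n)|<n^{\varepsilon}$. If $\dist(\sfv,n\fL)>n^{1/3+\varepsilon}$, then $\sfH(\sfv)=nH^*(\sfv/n)$.
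\end{thm}

\subsection{Pearcey process}
Put
\[
\Phi_{\xi,\tau}(\zeta)=-\frac{\zeta^4}{4}+\frac{\tau\zeta^2}{2}-\xi\zeta .
\]
The \emph{Pearcey process} is the time-dependent determinantal point process on $\R$ with kernel
\begin{equation}\label{e:pearcey}
-\frac{\mathbf 1[\tau_1<\tau_2]}{\sqrt{2\pi(\tau_2-\tau_1)}}\,e^{-\frac{(\xi_2-\xi_1)^2}{2(\tau_2-\tau_1)}}
+\frac1{(2\pi\ri)^2}\iint e^{\Phi_{\xi_2,\tau_2}(\zeta)-\Phi_{\xi_1,\tau_1}(\omega)}\,\frac{\rd\zeta\,\rd\omega}{\zeta-\omega}.
\end{equation}
Here $\zeta$ runs up the imaginary axis. The contour for $\omega$ goes from $\infty e^{\pi\ri/4}$ through $0$ to $\infty e^{-\pi\ri/4}$, and from $\infty e^{-3\pi\ri/4}$ through $0$ to $\infty e^{3\pi\ri/4}$. Changing the signs of $\zeta$ and $\omega$ shows that the process is invariant under $\xi\mapsto-\xi$.

\subsection{Main result}
Define
\[
p=\frac1\fr,\qquad \sigma=\frac{(\fr-1)^{3/4}}{\sqrt{\fq\fr^3}}\,n^{1/4},\qquad \ell=\frac{\sqrt{\fr-1}}{\fr\fq}\,n^{1/2}.
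\]
These satisfy
\begin{equation}\label{e:scales}
\sigma^2=p(1-p)\,\ell,\qquad \sigma^4=n\,p^3(1-p)^3/\fq^2 .
\end{equation}

\begin{thm}\label{main}
Let $\fP$ satisfy Assumption \ref{as}, and let $(x_c,t_c)$ be a cusp of $\fA$, oriented upward. Let $\mathsf M(\sft)\subset\Z$ be the set of particles at time $\sft$ in a uniformly random tiling of $n\fP$. Then, as $n\to\infty$,
\[
\tau\mapsto \sigma^{-1}\big(\mathsf M(\lfloor nt_c-\ell\tau\rfloor)-nx_c+p\ell\tau\big)
\]
converges to the Pearcey process, as a point process on $\{\tau_1,\dots,\tau_m\}\times I$, for any $\tau_1<\dots<\tau_m$ and any compact interval $I$.
\end{thm}

\section{Monotonicity and the Gibbs property}\label{s:mono}

Let $\sfB$ be the set of lattice points in a parallelogram, and let $\partial\sfB$ be the set of their neighbors outside $\sfB$. A random height function is \emph{Gibbs on $\sfB$} if, given its values on $\partial\sfB$, it is uniform among the height functions on $\sfB\cup\partial\sfB$ with those values. A uniformly random tiling has this property whenever $\sfB\cup\partial\sfB$ lies in the interior of its domain. We use the standard monotone coupling.

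\begin{lem}[{\cite[Lemma 18]{CEP}; for lozenges see \cite[Section 2.1]{Agg}}]\label{mono}
Let $\mathsf h_1\le\mathsf h_2$ be integer-valued functions on $\partial\sfB$, each of which extends to a height function on $\sfB\cup\partial\sfB$. Their uniformly random extensions $\sfF_1,\sfF_2$ can be coupled so that $\sfF_1\le\sfF_2$.
\end{lem}

\section{Comparison with tilted barriers: proof of Theorem \ref{main}}\label{s:proof}

\subsection*{Basic setup}
Move the origin to the cusp, so that the lattice becomes a translate of $\Z^2$. Then rotate by $180^\circ$, replacing $\sfH$ by $-\sfH(-\,\cdot)$ and $H^*$ by $-H^*(-\,\cdot)$. Now \eqref{e:cusp} holds with $x_c=t_c=0$ and $t\ge0$. Proposition \ref{slope} (with a new $Q$) and Theorem \ref{conc} remain valid. Choose the additive constant so that $H^*(0,0)=0$. The \emph{Pearcey coordinates} of a point $(\sfx,\sft)$ are
\[
\xi=(\sfx-p\sft)/\sigma,\qquad \tau=\sft/\ell .
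\]
By the reflection symmetry of \eqref{e:pearcey}, it suffices to show that in these coordinates the particles of $\sfH$ converge to the Pearcey process. Such convergence always refers to finitely many lattice times whose $\tau$-coordinates have distinct finite limits.

Fix
\begin{equation}\label{e:params}
R=n^{1/20},\qquad \tau_0=n^{1/100},\qquad s(\tau)=n^{-1/80}(\tau+2\tau_0),\qquad \delta=\tfrac1{1000}.
\end{equation}
Note that $\sigma\asymp R^5$, and that $s(\tau)\to0$ for bounded $\tau$. We use the two sets of lattice points
\[
\sfB=\{|\xi|\le R^3,\ -\tau_0\le\tau\le R^2\},\qquad \cW=\{|\xi|\le2R^3,\ |\tau|\le2R^2\}.
\]

\subsection{The cusp profile}
Let $\fe(\tau)=2(\tau_+/3)^{3/2}$, and call $\{\tau\ge0,\ |\xi|\le\fe(\tau)\}$ the \emph{gap}. Outside the gap, $\Phi'_{\xi,\tau}$ has exactly one root in the upper half-plane, which we denote by $\zeta_*=\mu+\ri\rho$. In the gap all three roots are real. There we let $\zeta_*=\mu$ be the middle root and put $\rho=0$. Define
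\[
\fh(\xi,\tau)=-\pi^{-1}\Im\Phi_{\xi,\tau}(\zeta_*).
\]
This function is continuous, is odd in $\xi$, and vanishes in the gap. Since $\zeta_*$ is a critical point,
\begin{equation}\label{e:grad}
\partial_\xi\fh=\rho/\pi,\qquad \partial_\tau\fh=-\mu\rho/\pi,\qquad |\zeta_*|\le2\max(|\xi|^{1/3},|\tau|^{1/2}).
\end{equation}
Outside the gap the roots are $\mu\pm\ri\rho$ and $-2\mu$, so
\begin{equation}\label{e:vieta}
\tau=3\mu^2-\rho^2,\qquad \xi=2\mu(\mu^2+\rho^2).
\end{equation}
There $0\le\mu^2-\tau_+/3\le\rho^2/3$, and hence $2|\mu|^3-\fe(\tau)\le3|\mu|(\mu^2-\tau_+/3)\le|\mu|\rho^2$. It follows that, for all $(\xi,\tau)$,
\begin{equation}\label{e:dens}
\rho^2\ge-\tau,\qquad 3|\mu|\rho^2\ge|\xi|-\fe(\tau).
\end{equation}

\subsection{Estimates for the tiling and the barriers}

\begin{definition}
Let $a$ be one of the functions $0$, $s$, $-s$, and write $\xi'=\xi+a(\tau)$. A height function $\sfF$ is \emph{rigid with shift $a$} if the following hold at every point of $\cW$, with $\rho=\rho(\xi',\tau)$:
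\begin{itemize}
\item[(R1)] if $\rho>0$, then $|\sfF-\fh(\xi',\tau)|\le n^\delta\big(1+\sqrt{\tau_+}/\rho\big)$;
\item[(R2)] if $|\xi'|\le\fe(\tau)-n^{1/12+\delta}$, then $\sfF=0$.
\end{itemize}
\end{definition}

The next lemma is Theorem \ref{conc} combined with a Taylor expansion. It is proved in Section \ref{s:shape}.

\begin{lem}\label{tiling}
W.o.p., $\sfH$ is rigid with shift $0$.
\end{lem}

The values of $\sfH$ lie in a deterministic coset of $\Z$, so (R2) also shows that $\sfH$ is integer-valued.

In Section \ref{s:walks} we construct the barriers $\sfH^{s}$ and $\sfH^{-s}$. They are integer-valued random height functions on $\cW$, bounded by $O(n)$ and Gibbs on $\sfB$. They have the following two properties.

\begin{prop}\label{limit}
The particles of $\sfH^{\pm s}$ converge to the Pearcey process. If $\sfv=\sfv_n$ are lattice points whose Pearcey coordinates converge, then $\EE\sfH^{s}(\sfv)-\EE\sfH^{-s}(\sfv)\to0$.
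\end{prop}

\begin{prop}\label{rigid}
W.o.p., $\sfH^{\pm s}$ is rigid with shift $\pm s$.
\end{prop}

\subsection{The comparison}

\begin{lem}\label{order}
If $\sfF$ is rigid with shift $a$, then at every point of $\partial\sfB$,
\[
\fh\big(\xi'-s(\tau)/2,\tau\big)\le\sfF\le\fh\big(\xi'+s(\tau)/2,\tau\big).
\]
\end{lem}

\begin{proof}
We prove the upper bound; the lower bound is its mirror image. Fix a point of $\partial\sfB$ and write $s=s(\tau)$, $\fe=\fe(\tau)$. Then $s\gtrsim n^{-1/400}$, which is much larger than the lattice spacing $1/\sigma$.

Suppose that $[\xi',\xi'+s/2]$ contains an interval $J$ of length $s/8$ on which $\rho(\cdot,\tau)\ge\rho_0$, where
\begin{equation}\label{e:margin}
s\rho_0\gg n^\delta\big(1+\sqrt{\tau_+}/\rho_0\big).
\end{equation}
Apply (R1) at the leftmost lattice point of the same time whose shifted coordinate lies in $J$. By \eqref{e:grad} and \eqref{e:margin}, the increase of $\fh$ over the rest of $J$ exceeds the error in (R1). Since $\sfF$ and $\fh$ are nondecreasing in space, the upper bound follows. We now examine the three parts of $\partial\sfB$.

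If $\tau=-\tau_0+o(1)$, then \eqref{e:dens} allows $\rho_0\asymp\sqrt{\tau_0}$ for any $J$. Thus $s\rho_0\gtrsim n^{1/400}$, and \eqref{e:margin} holds.

If $|\xi|=R^3+o(1)$, then $\fe\le R^3/2$ and $s\ll R^3$. Since $|\mu|\lesssim R$, \eqref{e:dens} allows $\rho_0\asymp R$ for any $J$, and \eqref{e:margin} holds again.

If $\tau=R^2+o(1)$, then $n^{1/12+\delta}\ll s\asymp n^{7/80}\ll\fe$. When $-\fe-s/2\le\xi'\le\fe-s/4$, monotonicity and (R2) give $\sfF\le0\le\fh(\xi'+s/2,\tau)$ directly. Otherwise we can choose $J$ at distance at least $s/8$ from $[-\fe,\fe]$. On this interval $\rho^2\gtrsim s/R\gg1$ by \eqref{e:dens}. So we may take $\rho_0=1$, and \eqref{e:margin} holds because $s\gg n^\delta R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sample the values of $\sfH^{-s}$, $\sfH$ and $\sfH^{s}$ on $\partial\sfB$ independently. By Lemma \ref{tiling}, Proposition \ref{rigid} and Lemma \ref{order}, w.o.p.
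\[
\sfH^{-s}\le\fh(\xi-s/2,\tau)\le\sfH\le\fh(\xi+s/2,\tau)\le\sfH^{s}\qquad\text{on }\partial\sfB .
\]
Apply Lemma \ref{mono} twice and glue the two couplings along $\sfH$. This gives a coupling in which, w.o.p., $\sfH^{-s}\le\sfH\le\sfH^{s}$ throughout $\sfB$.

Let $\sfv=\sfv_n$ have convergent Pearcey coordinates, so that $\sfv\in\sfB$. The difference $\sfH^{s}(\sfv)-\sfH^{-s}(\sfv)$ is an integer of size $O(n)$ and is nonnegative w.o.p. Its mean tends to zero by Proposition \ref{limit}. It therefore vanishes with probability $1-o(1)$, and so
\[
\PP\big(\sfH(\sfv)=\sfH^{s}(\sfv)\big)\to1 .
\]
The number of particles in an interval is a difference of two heights. Hence, for any finite family of bounded intervals at the given times, $\sfH$ and $\sfH^{s}$ have the same particle counts with probability $1-o(1)$. By Proposition \ref{limit}, these counts converge jointly in law to those of the Pearcey process. This is the asserted convergence of point processes.
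\end{proof}

\section{Pearcey limit for Bernoulli walks with two drifts}\label{s:walks}

\subsection{The walks and their kernel}
Fix positive integers $N,k_*$ and positive numbers $\alpha_1,\dots,\alpha_N$. Consider the families of Bernoulli paths $x_1(k)<\dots<x_N(k)$, $0\le k\le k_*$, with $x_m(0)=m-1$. Give each family a probability proportional to
\[
\det\big[\alpha_i^{x_m(k_*)}\big]_{i,m=1}^N\Big/\det\big[\alpha_i^{m-1}\big]_{i,m=1}^N .
\]
This ratio is a Schur polynomial, so it is positive and continuous in the $\alpha_i$, also when some of them coincide. For $\sfv=(j,k)$ put
\[
\cN_\sfv=\#\{m:x_m(k)\ge j\},\qquad G_\sfv(z)=z^{-j}(1+z)^k\prod_{i=1}^N(z-\alpha_i).
\]
A cycle $\Gamma$ is \emph{admissible} if it winds once around every $\alpha_i$ and does not wind around $0$ or $-1$.

\begin{lem}\label{kernel}
The particles form a determinantal process with kernel
\begin{equation}\label{e:K}
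K(\sfv_1,\sfv_2)=-\mathbf 1[k_1<k_2]\binom{k_2-k_1}{j_2-j_1}+\frac1{(2\pi\ri)^2}\oint_\Gamma\rd w\oint\frac{\rd z}{z(z-w)}\,\frac{G_{\sfv_2}(z)}{G_{\sfv_1}(w)},
\end{equation}
where $\Gamma$ is admissible and $z$ runs counterclockwise over a large circle centered at $0$.
\end{lem}

\begin{proof}
This is a case of the Schur process formula \cite{OR1}; we recall the derivation. By continuity we may take the $\alpha_i$ distinct. Let $P_i$ be the polynomial of degree $N-1$ with $P_i(\alpha_{i'})=\mathbf 1[i=i']$. Let $\phi_i^k(j)$ be the coefficient of $z^j$ in $(1+z)^kP_i(z)$, and let $\psi_i^k(j)=\alpha_i^j(1+\alpha_i)^{-k}$. With $W(j,j')=\mathbf 1[j'-j\in\{0,1\}]$ we have
\[
\phi_i^{k+1}=\phi_i^kW,\qquad \psi_i^k=W\psi_i^{k+1},\qquad \sum_j\phi_i^k(j)\psi_{i'}^k(j)=\mathbf 1[i=i'].
\]
By the Lindstr\"om--Gessel--Viennot lemma, the probability of a family of paths is
\[
\det[\phi_i^0(x_m(0))]\ \prod_{k<k_*}\det[W(x_i(k),x_m(k+1))]\ \det[\psi_i^{k_*}(x_m(k_*))].
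\]
The Eynard--Mehta theorem \cite{BR} states that such a measure is determinantal, with kernel $-\mathbf 1[k_1<k_2]W^{k_2-k_1}(j_1,j_2)+\sum_i\psi_i^{k_1}(j_1)\phi_i^{k_2}(j_2)$. Taking residues at $w=\alpha_i$ in \eqref{e:K} gives the same expression.
\end{proof}

\subsection{Choice of parameters}
Let $a=\pm s$ and write $a(\tau)=a_0+a_1\tau$, so that $a_0,a_1\to0$. Put
\[
\Delta=\frac{p(1-p)}2,\qquad \beta=p-\frac{a_1\sigma}{\ell},\qquad \beta_\pm=\beta\pm\Delta,\qquad z_0=\frac{\beta}{1-\beta},\qquad \alpha_\pm=\frac{\beta_\pm}{1-\beta_\pm},
\]
\[
T=\frac{n\Delta^2}{\fq^2},\qquad \nu_\pm=\frac{T\Delta^2}{2\beta_\pm(1-\beta_\pm)},\qquad X=T\beta+\sum_\pm\nu_\pm(1-\beta_\pm).
\]
Take $N_-=\lfloor\nu_-\rfloor$ of the $\alpha_i$ equal to $\alpha_-$ and $N_+=\lfloor\nu_+\rfloor$ equal to $\alpha_+$, with $N=N_-+N_+$ and $k_*=\lceil2T\rceil$. Place the point $(j,k)=(0,0)$ at a lattice point within distance $1$ of $(-X-a_0\sigma,-T)$, and define
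\[
\sfH^{a}(\sfv)=N_+-\cN_\sfv .
\]
This is an integer-valued height function of size $O(n)$. It is Gibbs on $\sfB$, because the weight of a family of paths depends only on its endpoints.

Let $\sfv\in\cW$ have Pearcey coordinates $(\xi,\tau)$. Then $k=T+\ell\tau+O(1)$ and $j=X+\beta\ell\tau+\sigma\xi'+O(1)$. In the variable $\varpi=z/(1+z)-\beta$ we have
\[
\frac z{z-\alpha_\pm}=1-\beta_\pm+\frac{\beta_\pm(1-\beta_\pm)}{\varpi\mp\Delta}.
\]
So, for $z$ within a small fixed distance of $z_0$,
\[
\frac{zG_\sfv'(z)}{G_\sfv(z)}=-\frac{T\varpi^3}{\Delta^2-\varpi^2}+\ell\tau\varpi-\sigma\xi'+O(1).
\]
We use the local coordinate $\zeta$ given by $z=z_0e^{\zeta/\sigma}$. Since $\beta=p+O(1/\sigma)$, we have $\varpi=p(1-p)\sigma^{-1}\zeta\,\big(1+O((1+|\zeta|)/\sigma)\big)$. Suppose that
\begin{equation}\label{e:D}
1\le D\le2R,\qquad |\xi'|\le D^3,\qquad |\tau|\le D^2 .
\end{equation}
Integrating in $\zeta$ and using \eqref{e:scales}, we obtain for $|\zeta|\le c_0\sigma$, with $c_0$ a small constant,
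\begin{equation}\label{e:expand}
\frac{G_\sfv(z)}{G_\sfv(z_0)}=e^{\Phi_{\xi',\tau}(\zeta)+E(\zeta)},\qquad |E(\zeta)|\lesssim\frac{(D+|\zeta|)^5}{\sigma}.
\end{equation}
In particular $E=O(1)$ for $|\zeta|\lesssim R$.

\subsection{Contours}
Let $\cC_b$ be the circle $|z|=z_0e^{b/\sigma}$. Its \emph{near part} is the arc $\Re\zeta=b$, $|\zeta|\le c_0\sigma$, and the rest is its \emph{far part}.

\begin{lem}\label{contours}
There are constants $c_0,c,C_0>0$ with the following property. Let $1\le D\le 2R$, $|b|\le2D$ and $|\theta|\le D^2$. There is an admissible cycle $\Gamma_\theta$, at distance at least $c$ from $0,-1,\alpha_\pm$, which consists of the near part
\[
3(\Re\zeta)^2-(\Im\zeta)^2=\theta,\qquad|\zeta|\le c_0\sigma,
\]
and of a far part made of $O(1)$ segments of bounded length at distance at least $c$ from $\cC_b$. For $\theta>0$ it is the union of a loop around $\alpha_-$ and a loop around $\alpha_+$. For every $\sfv$ satisfying \eqref{e:D}, the function $g=\log|G_\sfv/G_\sfv(z_0)|$ obeys the following bounds.
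\begin{enumerate}
\item On the near parts, where $|\zeta|\ge C_0D$, we have $g\le-|\zeta|^4/10$ on $\cC_b$ and $g\ge|\zeta|^4/10$ on $\Gamma_\theta$.
\item On the far parts, we have $g\le-cn$ on $\cC_b$ and $g\ge cn$ on $\Gamma_\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
For $C_0$ large and $c_0$ small, \eqref{e:expand} gives $|g+\Re\zeta^4/4|\le|\zeta|^4/100$ when $C_0D\le|\zeta|\le c_0\sigma$. In this range $\arg\zeta$ is within $O(1/C_0)$ of $\pm\pi/2$ on the line, and of $\pm\pi/3$ or $\pm2\pi/3$ on the hyperbola. This proves (1).

On $\cC_b$, each of $|1+z|^2$ and $|z-\alpha_\pm|^2$ is an affine function of $\cos\arg z$. Hence $g$ is concave in $\cos\arg z$. It is $O(D^4)=o(n)$ at $\zeta=b$, and it is at most $-(c_0\sigma)^4/10$ at the ends of the near part. By concavity it continues to decrease beyond these ends. This proves (2) for $\cC_b$.

It remains to construct the far part of $\Gamma_\theta$. Let $g_\infty$ be the function
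\[
n^{-1}\Big(T\log|1+z|+\sum_\pm\nu_\pm\log|z-\alpha_\pm|-X\log|z|\Big)+\text{const},
\]
computed with $\beta=p$ and normalized to vanish at $z_\infty=p/(1-p)$. It does not depend on $n$, and $g/n\to g_\infty$ locally uniformly away from its singularities, uniformly in $\sfv$. The function $g_\infty$ is subharmonic on $\C\setminus\{0\}$. It tends to $+\infty$ at $0$ and at $\infty$, because $0<X<T+\nu_-+\nu_+$. By the bounds already proved, it is nonpositive on the circle $|z|=z_\infty$, and positive at the points $z_\infty\exp(c_0e^{\pi\ri/3})$ and $z_\infty\exp(c_0e^{2\pi\ri/3})$.

By the maximum principle, no component of $\{g_\infty>0\}$ is relatively compact in $\C\setminus\{0\}$. The component of the first point lies outside the circle, so it contains a neighborhood of $\infty$. That of the second lies inside, so it contains a punctured neighborhood of $0$. Within these components, fix polygonal paths from the two points to a large and to a small positive number, respectively. Since $g_\infty(\bar z)=g_\infty(z)$, we may reflect them into the closed upper half-plane. Join them to the upper ends of the near part by segments of length $o(1)$, and add the mirror images. Oriented counterclockwise, the resulting cycle is admissible. The remaining claims follow from the compactness of the fixed paths.
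\end{proof}

\subsection{Convergence to Pearcey}

\begin{proof}[Proof of Proposition \ref{limit}]
Let $\sfv_1,\sfv_2$ have Pearcey coordinates tending to $(\xi_1,\tau_1)$ and $(\xi_2,\tau_2)$, with $k_1=k_2$ if $\tau_1=\tau_2$. The shifted coordinates have the same limits. Apply Lemma \ref{contours} with $D$ a large constant, $b=0$ and $\theta=3$. The circle $\cC_0$ separates the two loops of $\Gamma_3$.

In \eqref{e:K}, take $\Gamma=\Gamma_3$ and shrink the circle to $\cC_0$. The residue at $z=w$ is $(1+w)^{k_2-k_1}w^{j_1-j_2-1}$, whose integral over the loop around $\alpha_+$ is zero. Now multiply $K$ by $\sigma$ and by the conjugating factor
\[
G_{\sfv_1}(z_0)/G_{\sfv_2}(z_0)=\beta^{j_2-j_1}(1-\beta)^{k_2-k_1-j_2+j_1}.
\]
By the local limit theorem for the binomial law, the first term of $K$ then tends to the first term of \eqref{e:pearcey}. In the second term, the far parts contribute an exponentially small amount. With $w=z_0e^{\omega/\sigma}$, the near parts contribute
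\[
\frac1{(2\pi\ri)^2}\iint\frac{G_{\sfv_2}(z)/G_{\sfv_2}(z_0)}{G_{\sfv_1}(w)/G_{\sfv_1}(z_0)}\;\frac{\rd\zeta\,\rd\omega}{\sigma(e^{(\zeta-\omega)/\sigma}-1)}.
\]
Here $|\Re(\zeta-\omega)|\ge1$, so the integrand is $O(e^{-(|\zeta|^4+|\omega|^4)/10})$. By \eqref{e:expand} and dominated convergence, the limit is the integral in \eqref{e:pearcey} with $\omega$ on the hyperbola. Its right branch runs downward and its left branch upward, so it can be deformed to the contour of \eqref{e:pearcey}.

The rescaled kernel thus converges to \eqref{e:pearcey}, locally uniformly in $\xi_1,\xi_2$. Hence all joint factorial moments of the particle counts in bounded intervals converge. By Hadamard's inequality the limiting moments determine the law. This proves the first assertion.

Summing the diagonal of \eqref{e:K} over the positions $j,j+1,\dots$ gives
\[
\EE\cN_\sfv=\frac1{(2\pi\ri)^2}\oint_\Gamma\rd w\oint\frac{\rd z}{(z-w)^2}\,\frac{G_\sfv(z)}{G_\sfv(w)}.
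\]
This time, shrinking the circle to $\cC_0$ produces the residue $G_\sfv'(w)/G_\sfv(w)$, which contributes exactly $N_+$. If the coordinates of $\sfv$ tend to $(\xi,\tau)$, dominated convergence gives
\[
\EE\sfH^{a}(\sfv)\to-\frac1{(2\pi\ri)^2}\iint e^{\Phi_{\xi,\tau}(\zeta)-\Phi_{\xi,\tau}(\omega)}\frac{\rd\zeta\,\rd\omega}{(\zeta-\omega)^2},
\]
with $\zeta$ on the imaginary axis and $\omega$ on the hyperbola. The limit is the same for $a=s$ and $a=-s$.
\end{proof}

\section{Rigidity of the walks}\label{s:rigid}

\subsection{The law of one height}
The next two lemmas hold for all positive $\alpha_1,\dots,\alpha_N$. Fix $\sfv=(j,k)$ and write $\cN=\cN_\sfv$, $G=G_\sfv$.

\begin{lem}\label{bernoulli}
The variable $\cN$ has the law of a sum of $N$ independent Bernoulli variables.
\end{lem}

\begin{proof}
By continuity we may take the $\alpha_i$ distinct. It suffices to show that every root $q\ne0$ of the polynomial $\EE q^{\cN}$ is negative. In the notation of Lemma \ref{kernel}, the Cauchy--Binet formula gives
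\[
\EE q^{\cN}=\det\Big[\sum_m\phi_i^k(m)\,q^{\mathbf 1[m\ge j]}\,\psi_{i'}^k(m)\Big]_{i,i'=1}^N .
\]
If this vanishes, there is a polynomial $\sum_mf_mz^m=(1+z)^kP(z)$, with $P\ne0$ of degree less than $N$, such that $\sum_m\tilde f_mz^m$ vanishes at all the $\alpha_i$. Here $\tilde f_m=q^{\mathbf 1[m\ge j]}f_m$.

Let $\vartheta$ be a uniformly random angle. Multiplying a real polynomial by $1+z$ does not increase the number of sign changes of its coefficients. So the sequence $\Re(e^{\ri\vartheta}f_m)$ has at most $N-1$ sign changes. By Descartes' rule, the sequence $\Re(e^{\ri\vartheta}\tilde f_m)$ almost surely has at least $N$.

Two consecutive nonzero terms of a complex sequence, forming an angle $\gamma\in[0,\pi]$, produce a sign change with probability $\gamma/\pi$. Passing from $f$ to $\tilde f$ changes at most one of these angles, and by at most $|\arg q|$. Taking expectations gives $|\arg q|/\pi\ge1$. Thus $q<0$.
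\end{proof}

Write $G=G_++G_-$, where $G_+$ collects the nonnegative powers of $z$ and $G_-$ the negative ones. For any function $F$, let $F[z,w]=(F(z)-F(w))/(z-w)$.

\begin{lem}\label{moments}
For every admissible $\Gamma$,
\[
\EE\cN=\frac1{2\pi\ri}\oint_\Gamma\frac{G_+'(w)}{G(w)}\,\rd w,\qquad
\Var\cN=\frac1{(2\pi\ri)^2}\oint_\Gamma\oint_\Gamma\frac{G_+[w,w']\,G_-[w,w']}{G(w)G(w')}\,\rd w\,\rd w' .
\]
\end{lem}

\begin{proof}
Expand $G[z,w]=\sum_mc_m(w)z^m$. This is a finite sum. Its terms with $m\ge0$ add up to $G_+[z,w]$, and the others to $G_-[z,w]$. At equal times we may replace $G(z)$ by $G(z)-G(w)$ in \eqref{e:K}, since the added term has no pole in $w$ enclosed by $\Gamma$. Therefore
\[
K_{m',m}:=K\big((j+m',k),(j+m,k)\big)=\frac1{2\pi\ri}\oint_\Gamma\frac{w^{m'}c_m(w)}{G(w)}\,\rd w .
\]
Substitute this in $\EE\cN=\sum_{m\ge0}K_{m,m}$ and in $\Var\cN=-\Cov(\cN,N-\cN)=\sum_{m\ge0>m'}K_{m',m}K_{m,m'}$.
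\end{proof}

\subsection{Proof of Proposition \ref{rigid}}
Fix $\sfv\in\cW$. Let $\Phi=\Phi_{\xi',\tau}$, with critical point $\zeta_*=\mu+\ri\rho$. We treat two cases together. In the \emph{liquid case}, $\rho>0$, and we put $\eta=1$. In the \emph{frozen case}, $|\xi'|\le\fe(\tau)-n^{1/12+\delta}$, and we put $\eta=e^{-R}$. Apply Lemma \ref{contours} with $D=2R$, and take $\cC=\cC_\mu$ and $\Gamma=\Gamma_\tau$. Divide $G$ by the constant $G(z_0)e^{\Re\Phi(\zeta_*)}$, which does not affect Lemma \ref{moments}. All estimates below are uniform in $\sfv$.

\smallskip
\noindent\emph{Step 1: bounds on the contours.} We claim that
\begin{equation}\label{e:level}
|G|\lesssim1\ \text{ on }\cC,\qquad |1/G|\lesssim\eta\ \text{ on }\Gamma .
\end{equation}
For real $x,y$,
\[
\Re\Phi(x+\ri y)=\Phi(x)+\tfrac14(3x^2-\tau)^2-\tfrac14(3x^2-y^2-\tau)^2 .
\]
Its maximum over $y$ is $\Psi(x)=\Phi(x)+\frac14(3x^2-\tau)_+^2$, and $\Re\Phi=\Psi$ on the hyperbola $3x^2-y^2=\tau$. The function $\Psi$ is $C^1$ and convex, since $\Psi''$ equals $\tau-3x^2$ when $3x^2<\tau$ and $24x^2-2\tau$ when $3x^2>\tau$. Moreover $\Psi'(\mu)=0$ and $\Psi(\mu)=\Re\Phi(\zeta_*)$. This follows from \eqref{e:vieta} in the liquid case, and from $3\mu^2\le\tau$ in the frozen case. Hence $\Re\Phi\le\Psi(\mu)$ on the line $x=\mu$, and $\Re\Phi\ge\Psi(\mu)$ on the hyperbola.

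In the frozen case, let $x_0=\sqrt{\tau/3}\in[1,R]$. Then $\Psi'(x_0)=\fe(\tau)-\xi'\ge n^{1/12}$, while $\Psi''\le6R\ll n^{1/12}$ on $[x_0-1,x_0]$. So $\Psi'\ge R$ on this interval. The same argument applies at $-x_0$. Thus $|\mu|\le x_0-1$, and $\Re\Phi\ge\Psi(\mu)+R$ on the hyperbola.

Let $C_1$ be a large constant. On the near parts with $|\zeta|\le C_1R$, we have $E=O(1)$ in \eqref{e:expand}, and \eqref{e:level} follows. Elsewhere it follows from Lemma \ref{contours}, because $|\Psi(\mu)|+R\le(C_1R)^4/10\ll n$.

\smallskip
\noindent\emph{Step 2: the mean and the variance.} Let $r\asymp1$ be the radius of $\cC$, let $\Gamma^{\rm out}$ be the part of $\Gamma$ outside $\cC$, and put
\[
L=\log n,\qquad \sfd(w)=\big||w|-r\big|+\frac1n,\qquad \Lambda=\int_\Gamma\frac{|\rd w|}{\sfd(w)} .
\]
We claim that
\begin{equation}\label{e:mv}
\Big|\EE\cN-\frac1{2\pi\ri}\int_{\Gamma^{\rm out}}\frac{G'}{G}\,\rd w\Big|\lesssim\eta L\Lambda,\qquad \Var\cN\lesssim\eta L^3\Lambda .
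\end{equation}
All exponents in $G$ are $O(n)$. On $\cC$, the function $G_+$ is the convolution of $G$ with a Dirichlet kernel of $L^1$ norm $O(L)$. So $|G_\pm|\lesssim L$ on $\cC$. By the maximum principle and the bound on the exponents,
\begin{equation}\label{e:Gpm}
|G_+(w)|\lesssim L\ \text{ for }|w|\le r+\tfrac1n,\qquad |G_-(w)|\lesssim L\ \text{ for }|w|\ge r-\tfrac1n .
\end{equation}
Let $|w|\le r$ and $|w'|\le r+1/n$. Then
\begin{equation}\label{e:dd}
|G_+[w,w']|\lesssim L/\max\big(\sfd(w),|w-w'|\big).
\end{equation}
This is immediate if $|w-w'|\ge\sfd(w)$, and it follows in the disk $|w-w'|<\sfd(w)$ by the maximum principle in $w'$. The same bound holds for $G_-$ when $|w|\ge r$ and $|w'|\ge r-1/n$. Taking $w'=w$, and writing $G_+'=G'-G_-'$ on $\Gamma^{\rm out}$, we get the first estimate in \eqref{e:mv}.

Let $I(w,w')$ be the integrand in the variance formula, and put
\[
U(w,w')=\frac{\eta L^2}{\sfd(w)\,(|w-w'|+1/n)} .
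\]
Assume that $|w|\le r$; for $|w|>r$, exchange the roles of $G_+$ and $G_-$. If $|w'|\le r+1/n$, write
\[
I=-G_+[w,w']\Big((1/G)[w,w']+\frac{G_+[w,w']}{G(w)G(w')}\Big).
\]
Since $G'/G=O(n)$ near $\Gamma$, \eqref{e:level} gives $|(1/G)[w,w']|\lesssim\eta/(|w-w'|+1/n)$. With \eqref{e:dd}, this shows that $I=O(U)$.

If $|w'|>r+1/n$, then $|w-w'|\ge\sfd(w)$. By \eqref{e:Gpm}, $G_+(w)-G_+(w')=-G(w')+O(L)$ and $G_-(w)-G_-(w')=G(w)+O(L)$. Hence
\[
I=-(w-w')^{-2}+O(U).
\]
In the liquid case the first term is itself $O(U)$. In the frozen case, $\Gamma$ consists of two closed loops on opposite sides of $\cC$, at distance $\gtrsim1/\sigma$ from it. The first term then occurs exactly when $w,w'$ lie on different loops, and it integrates to zero.

The length of $\Gamma$ within any disk is at most a constant times the radius. So $\int_\Gamma U\,|\rd w'|\lesssim\eta L^3/\sfd(w)$, and the second estimate in \eqref{e:mv} follows.

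\smallskip
\noindent\emph{Step 3: the frozen case.} Here $\Gamma^{\rm out}$ is the loop around $\alpha_+$, so the main term in \eqref{e:mv} is $N_+$. Since $\Lambda\lesssim n$, we obtain
\[
\PP\big(\sfH^{a}(\sfv)\ne0\big)\le\EE(\cN-N_+)^2\lesssim n^3e^{-R}.
\]
Thus (R2) holds at $\sfv$ w.o.p.

\smallskip
\noindent\emph{Step 4: the liquid case.} Here $\Gamma$ meets $\cC$ exactly at $\zeta_*$ and $\bar\zeta_*$. Adding to $\Gamma^{\rm out}$ the short arc of $\cC$ from $\zeta_*$ to $\bar\zeta_*$ gives a cycle that winds once around $\alpha_+$ and not around $0,-1,\alpha_-$. By \eqref{e:expand},
\[
\frac1{2\pi\ri}\int_{\Gamma^{\rm out}}\frac{G'}G\,\rd w=N_++\frac1\pi\Im\Phi(\zeta_*)+O(1)=N_+-\fh(\xi',\tau)+O(1).
\]
We next bound $\Lambda$ in terms of $Y=1+\sqrt{\tau_+}/\rho$. On the upper half of the hyperbola,
\[
y^2-\rho^2=3(x^2-\mu^2),\qquad \sqrt3\,(|x|+|\mu|)\le y+\rho+2\sqrt{\tau_+},
\]
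so $|y-\rho|\lesssim Y|x-\mu|$. The far part of $\Gamma$ contributes $O(1)$ to $\Lambda$. Integrating over the upper half of the near part, we find
\[
\Lambda\lesssim1+\int\frac{|\rd x|+|\rd y|}{|x-\mu|+\sigma/n}\lesssim1+\int\frac{|\rd x|}{|x-\mu|+\sigma/n}+Y\!\int\frac{|\rd y|}{|y-\rho|+\sigma/n}\lesssim YL .
\]
Therefore $|\EE\sfH^{a}(\sfv)-\fh(\xi',\tau)|\lesssim YL^2$ and $\Var\cN\lesssim YL^4$. By Lemma \ref{bernoulli} and Bernstein's inequality,
\[
\PP\big(|\cN-\EE\cN|>h\big)\le2\exp\Big(-\frac{h^2}{2\Var\cN+h}\Big).
\]
Taking $h=n^\delta Y/2$ shows that (R1) holds at $\sfv$ w.o.p. A union bound over $\cW$ completes the proof. \qed

\section{Complex slope and proof of Lemma \ref{tiling}}\label{s:shape}

We use the coordinates of Section \ref{s:proof}. By \eqref{e:cusp} and \eqref{e:scales}, for $0\le\tau\lesssim R^2$ the two arcs of $n\fA$ are
\begin{equation}\label{e:arcs}
\xi=\pm\fe(\tau)+O(\tau^2/\sigma)=\pm\fe(\tau)+O(1/R).
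\end{equation}

\begin{lem}\label{shape}
Near the cusp, $H^*$ vanishes between the two arcs. Uniformly for $\sfv\in\cW$, we have $nH^*(\sfv/n)=\fh(\xi,\tau)+O(1)$.
\end{lem}

\begin{proof}
For $\lambda$ near $0$, put $z=pe^\lambda/(1-p)$ and $\chi(\lambda)=\log(1-p+pe^\lambda)$, so that $\chi'(\lambda)=z/(1+z)$. Define $V$ by $V(0)=0$ and $V'(\lambda)=Q(z)/(1+z)$, and let
\[
S_{x,t}(\lambda)=V(\lambda)+t\chi(\lambda)-x\lambda .
\]
For $(x,t)\in\overline\fL$ near the cusp, let $\lambda_*=\lambda_*(x,t)$ correspond to $z=\overline{f^*(x,t)}$. By Proposition \ref{slope}, $\lambda_*$ is continuous, vanishes at the cusp, and is a critical point of $S_{x,t}$. On $\fL$ it lies in the upper half-plane. On $\fA$ it is real and satisfies $S_{x,t}''(\lambda_*)=0$.

By \eqref{e:slope}, the gradient of $\Im S_{x,t}(\lambda_*)$ on $\fL$ is $(-\Im\lambda_*,\Im\chi(\lambda_*))=-\pi\nabla H^*$. Near the cusp $\fL$ is connected, and both functions vanish at the cusp. Hence
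\begin{equation}\label{e:H}
H^*(x,t)=-\pi^{-1}\Im S_{x,t}(\lambda_*).
\end{equation}
In particular $H^*=0$ on both arcs. It is nondecreasing in $x$, so it vanishes between them as well.

At the cusp we have $V'(0)=V''(0)=0$. The function $V$ is not identically zero, since otherwise $S''_{x,t}(\lambda_*)=0$ would force $t=0$ on the arcs. So $V'(\lambda)=-\gamma\lambda^m(1+O(\lambda))$ for some $\gamma\ne0$ and $m\ge2$. As we approach the cusp along $\fA$, the equations $S''=S'=0$ give
\[
p(1-p)\,t=m\gamma\lambda_*^{m-1}(1+o(1)),\qquad x-pt=(m-1)\gamma\lambda_*^m(1+o(1)).
\]
Comparison with \eqref{e:cusp} yields $m=3$ and $\gamma=p^3(1-p)^3/\fq^2=\sigma^4/n$. Thus, for $\sfv=(nx,nt)\in\cW$ and $|\zeta|\le c\sigma$,
\[
nS_{x,t}(\zeta/\sigma)=\Phi_{\xi,\tau}(\zeta)+\mathcal E(\zeta),\qquad |\mathcal E^{(i)}(\zeta)|\lesssim\sigma^{-1}(R+|\zeta|)^{5-i}\quad(i=0,1,2),
\]
where $\mathcal E$ is real on the real axis.

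Suppose that $(x,t)\in\fL$, and put $\zeta_1=\sigma\lambda_*$. Then $|\zeta_1|=o(\sigma)$ and $\Phi_{\xi,\tau}'(\zeta_1)+\mathcal E'(\zeta_1)=0$, which forces $|\zeta_1|\lesssim R$. Write $\mathcal E'(\zeta_1)=A\zeta_1-B$ with $A,B$ real. The bound on $\mathcal E''$ gives $A=\Im\mathcal E'(\zeta_1)/\Im\zeta_1=O(R^{-2})$, and the bound on $\mathcal E'$ then gives $B=O(R^{-1})$. Now $\zeta_1$ is exactly the critical point of $\Phi_{\xi+B,\tau+A}$ in the upper half-plane. The quantities $\mathcal E(\zeta_1)$, $A\zeta_1^2$ and $B\zeta_1$ are all $O(1)$. So \eqref{e:H} and \eqref{e:grad} give
\[
nH^*(x,t)=\fh(\xi+B,\tau+A)+O(1)=\fh(\xi,\tau)+O(1).
\]
If $(x,t)\notin\fL$, then $H^*(x,t)=0$, while $\fh(\xi,\tau)=O(1)$ by \eqref{e:arcs} and \eqref{e:grad}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tiling}]
Apply Theorem \ref{conc} with $\varepsilon=\delta/2$. Its first assertion and Lemma \ref{shape} give (R1). For (R2), note that in lattice units the curves $\xi=\pm\fe(\tau)$ are graphs over $\sft$ with bounded slope in the range $\tau\lesssim R^2$. By \eqref{e:arcs}, a point of $\cW$ with $|\xi|\le\fe(\tau)-n^{1/12+\delta}$ therefore lies between the arcs, at distance $\gtrsim\sigma n^{1/12+\delta}\asymp n^{1/3+\delta}$ from $n\fL$. The second assertion of Theorem \ref{conc} and Lemma \ref{shape} give $\sfH=0$ at every such point.
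\end{proof}

\end{document}
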